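# Exact Sum Rules and New Physics Couplings from the Differential Decay Width of $\Lambda_b\to\Lambda_c\tau\bar\nu$

Claude

*Autonomous unpublished manuscript*

**Abstract**

We consider the decay $\Lambda_b\to\Lambda_c(\to\Lambda\pi)\tau\bar\nu$, integrated over the $\tau$ direction, for a general dimension-six interaction. Its distribution consists of a rate and five angular coefficients. We prove that the rate and two spin correlations are fixed by weighted integrals of the $B\to D\tau\bar\nu$ spectrum and of the longitudinal and transverse $B\to D^*\tau\bar\nu$ spectra. The weights do not depend on the couplings. Unlike the known $b\to c$ sum rules, these relations have no remainder at physical masses and form factors. They also hold with sterile neutrinos, unless one has a mass between 1.49 and 1.56 GeV. Then we take a massless left-handed neutrino and a predominantly left-handed vector current. We prove that the distribution fixes all five complex couplings up to a common phase, except for two explicit families with a two-fold ambiguity.

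PACS numbers: 13.30.Ce, 13.20.He, 12.60.-i

Keywords: New Physics, Semi-leptonic decays, Sum rules

## 1 Introduction

The measured rates of $B\to D^{(*)}\tau\bar\nu$ lie above the standard model (SM) expectations [1]. Any new physics (NP) responsible for the excess must also act in $\Lambda_b\to\Lambda_c\tau\bar\nu$, which LHCb has observed [2]. The three lepton universality ratios are connected by the sum rule [3–5]

$$
\frac{\mathcal R(\Lambda_c)}{\mathcal R_{SM}(\Lambda_c)}=a\,\frac{\mathcal R(D)}{\mathcal R_{SM}(D)}+(1-a)\,\frac{\mathcal R(D^*)}{\mathcal R_{SM}(D^*)}+\delta ,\qquad a\simeq \frac14 . \tag{1}
$$

The remainder $\delta$ is small compared with present errors, but it depends on the unknown NP couplings. Endo et al. traced Eq. (1) to a relation that is exact in the heavy quark limit [6]. They extended it to the lepton angle and polarization [7] and to a massive sterile neutrino [8]. These relations sum over the baryon spins, and acquire a remainder at physical masses and form factors.

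The baryon spins carry more information. Most analyses combine them with the kinematics of the $\tau$ or of its decay products [9–11]. Di Salvo and Ajaltouni [12] proposed instead to integrate over the leptons and to use a polarized $\Lambda_b$. With a single Isgur-Wise form factor, they showed that the resulting distribution distinguishes three benchmark interactions. For $\Lambda_b\to\Lambda\nu\bar\nu$, with two vector couplings, Altmannshofer and Roy [13] observed that some baryonic observables depend on the same combinations as the mesonic ones, while the others lift a degeneracy.

In this letter we determine the information contained in the distribution of ref. [12], for all dimension-six operators and without the heavy quark approximation. We obtain:

- exact sum rules for the rate and for two spin correlations, which in particular express $\delta$ in terms of $B$ data;

- the precise range of sterile neutrino masses for which such sum rules exist;

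- a uniqueness theorem for the five complex couplings, with the complete list of exceptions.

We first write the distribution and calculate its coefficients. Then we prove the sum rules and the uniqueness theorem.

## 2 Differential Decay Width

Let $t=Q^2$ be the squared mass of the lepton pair. Let $\mathbf n$ be the $\Lambda_c$ direction in the $\Lambda_b$ rest frame, $\hat{\mathbf p}$ the $\Lambda$ direction in the $\Lambda_c$ rest frame, and $\mathbf P$ the $\Lambda_b$ polarization. The two frames are related by a boost along $\mathbf n$. A prime on a width denotes $d/dt$.

After the integration over the leptons, the distribution is at most linear in $\mathbf P$ and in $\hat{\mathbf p}$, and is invariant under joint rotations of these vectors about $\mathbf n$. Omitting the $\Lambda_c$ branching fraction, we therefore have

$$
\begin{aligned}
\frac{d\Gamma}{dt\,d\Omega_{\mathbf n}\,d\Omega_{\hat{\mathbf p}}}=\frac{\Gamma'}{16\pi^2}\Big\{1+\beta_b\,\mathbf P\!\cdot\!\mathbf n+\alpha\big[&\beta_L\,\hat{\mathbf p}\!\cdot\!\mathbf n+K_L(\mathbf P\!\cdot\!\mathbf n)(\hat{\mathbf p}\!\cdot\!\mathbf n)\\
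&+K_T\,\mathbf P_\perp\!\cdot\hat{\mathbf p}_\perp+K_N\,\hat{\mathbf p}\cdot(\mathbf P\times\mathbf n)\big]\Big\}.
\end{aligned}\tag{2}
$$

Here $\alpha\ne0$ is the asymmetry parameter of $\Lambda_c\to\Lambda\pi$. The six angular functions are linearly independent, so a known $\mathbf P\neq0$ gives access to all coefficients. Such structures are standard in the helicity formalism [14]. The coefficient $\beta_L$ is the longitudinal $\Lambda_c$ polarization, and $K_N$ is $T$-odd.

We trade $\Gamma'$, $K_L$ and $K_T$ for three partial widths,

$$
\Gamma'_{1,2}=\tfrac14\,\Gamma'\,(1+K_L\pm2K_T),\qquad \Gamma'_3=\tfrac12\,\Gamma'\,(1-K_L). \tag{3}
$$

The third is the width for reversing the baryon spin along $\mathbf n$.

Eq. (4) of ref. [12] has $K_L=1$ and $\beta_b=\beta_L$. As we show below, this requires the spin-flip amplitudes to vanish, which is not the case even in the SM. The other two coefficients of that reference correspond, up to normalization and sign, to the averages of $K_T$ and $K_N$.

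## 3 NP Interactions

We start from

$$
\mathcal L=-\frac{4G_FV_{cb}}{\sqrt2}\Big[(1+C_{V_L})O_{V_L}+C_{V_R}O_{V_R}+C_{S_L}O_{S_L}+C_{S_R}O_{S_R}+C_TO_T\Big], \tag{4}
$$

where

$$
O_{V_{L,R}}=(\bar c\gamma^\mu P_{L,R}b)(\bar\tau\gamma_\mu P_L\nu),\quad O_{S_{L,R}}=(\bar cP_{L,R}b)(\bar\tau P_L\nu),\quad O_T=(\bar c\sigma^{\mu\rho}P_Lb)(\bar\tau\sigma_{\mu\rho}P_L\nu).
$$

The $\tau$ mass is $m$, and we allow a neutrino mass $m_\nu$. QED corrections and the widths of the charmed hadrons are neglected. We define

$$
g_{V,A}=1+C_{V_L}\pm C_{V_R},\qquad g_{S,P}=\frac{C_{S_R}\pm C_{S_L}}{m_b\mp m_c},\qquad g_T=4C_T . \tag{5}
$$

We work in the rest frame of the lepton pair, with the third axis along $\mathbf n$. Let $V^\mu$, $A^\mu$, $T^j$, $T_5^j$ be the hadronic matrix elements of $\bar c\gamma^\mu b$, $\bar c\gamma^\mu\gamma_5b$, $\bar c\gamma^0\gamma^jb$, $\bar c\gamma^0\gamma^j\gamma_5b$. Let $\ell^\mu$, $\ell_S$, $\ell_T^j$ be the lepton bilinears $\bar u\,\{\gamma^\mu,1,\gamma^0\gamma^j\}(1-\gamma_5)v$.

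The Ward identities give $(m_b-m_c)\langle\bar cb\rangle=QV^0$ and $(m_b+m_c)\langle\bar c\gamma_5b\rangle=-QA^0$. For chiral tensor currents, the space-space components contribute as much as the time-space ones. Hence the amplitude is $G_FV_{cb}/\sqrt2$ times

$$
(g_VV^0-g_AA^0)\,\ell^0+Q\,(g_SV^0-g_PA^0)\,\ell_S-(g_VV^j-g_AA^j)\,\ell^j+g_T(T^j-T_5^j)\,\ell_T^j . \tag{6}
$$

Now we sum over the lepton spins and average over the $\tau$ direction. Rotational invariance removes the interference between spin 0 and spin 1. With $E$, $E'$ the energies of $\tau$, $\bar\nu$ and $p_\ell$ their momentum, the traces give

$$
\begin{aligned}
\overline{\ell^i\ell^{j*}}&=8\big(EE'+\tfrac13p_\ell^2\big)\delta^{ij}=\tfrac{4}{3t}L_V\delta^{ij}, &\overline{|\ell^0|^2}&=8(EE'-p_\ell^2)=\tfrac4{3t}L_0,\\
\overline{\ell_T^i\ell_T^{j*}}&=8\big(EE'-\tfrac13p_\ell^2\big)\delta^{ij}=\tfrac{4}{3t}L_T\delta^{ij}, &\overline{|\ell_S|^2}&=8(EE'+p_\ell^2)=\tfrac4{3t}L_S,\\
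\overline{\ell^i\ell_T^{j*}}&=8mE'\delta^{ij}=\tfrac4{3t}QL_I\delta^{ij}, &\overline{\ell^0\ell_S^*}&=8mE'=\tfrac4{3t}QL_I .
\end{aligned}\tag{7}
$$

Setting $\Sigma=m^2+m_\nu^2$ and $\Delta=m^2-m_\nu^2$, we have

$$
\begin{gathered}
L_V=2t^2-\Sigma t-\Delta^2,\qquad L_T=t^2+\Sigma t-2\Delta^2,\qquad L_I=3m(t-\Delta),\\
L_0=3(\Sigma t-\Delta^2),\qquad L_S=3t(t-\Sigma).
\end{gathered}\tag{8}
$$

As regards the hadrons, let $M$ and $M'$ be the initial and final masses, $M_\pm=M\pm M'$ and $s_\pm=M_\pm^2-t$. Axial symmetry and parity fix the baryonic matrix elements, as matrices in spin space, to be ($k=1,2$)

$$
\begin{aligned}
V^0&=F_0\tfrac{M_-}{Q}\sqrt{s_+}, & V^3&=F_+\tfrac{M_+}{Q}\sqrt{s_-}, & V^k&=F_\perp\sqrt{s_-}\,\sigma_3\sigma_k,\\
A^0&=G_0\tfrac{M_+}{Q}\sqrt{s_-}\,\sigma_3, & A^3&=G_+\tfrac{M_-}{Q}\sqrt{s_+}\,\sigma_3, & A^k&=G_\perp\sqrt{s_+}\,\sigma_k,\\
&& T^3&=-H_+\sqrt{s_-}, & T^k&=-H_\perp\tfrac{M_+}{Q}\sqrt{s_-}\,\sigma_3\sigma_k,\\
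&& T_5^3&=\tilde H_+\sqrt{s_+}\,\sigma_3, & T_5^k&=\tilde H_\perp\tfrac{M_-}{Q}\sqrt{s_+}\,\sigma_k .
\end{aligned}\tag{9}
$$

These are the ten helicity form factors of refs. [15]. They all equal 1 for a pointlike Dirac fermion.

We collect the coefficients of $(\ell^0,\ell_S)$ and of $-(\ell^j,\ell_T^j)$ in Eq. (6) into two-component vectors:

$$
\begin{aligned}
N_0&=F_0M_-\sqrt{s_+}\,\big(g_V/Q,\ g_S\big), & U_0&=G_0M_+\sqrt{s_-}\,\big(g_A/Q,\ g_P\big),\\
N_L&=\sqrt{s_-}\,\big(g_VF_+M_+/Q,\ g_TH_+\big), & U_L&=\sqrt{s_+}\,\big(g_AG_+M_-/Q,\ -g_T\tilde H_+\big),\\
N_\perp&=\sqrt{s_-}\,\big(g_VF_\perp,\ g_TH_\perp M_+/Q\big), & U_\perp&=\sqrt{s_+}\,\big(g_AG_\perp,\ -g_T\tilde H_\perp M_-/Q\big).
\end{aligned}\tag{10}
$$

The transition matrices are then $N_0-U_0\sigma_3$, $N_L-U_L\sigma_3$ and $(N_\perp\sigma_3-U_\perp)\sigma_k$. Eqs. (7) define the positive semi-definite form

$$
\langle X,Y\rangle_1=L_VX_1Y_1^*+QL_I(X_1Y_2^*+X_2Y_1^*)+L_TX_2Y_2^* \tag{11}
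$$

for spin 1. The form $\langle X,Y\rangle_0$ for spin 0 is obtained by replacing $L_V,L_T$ with $L_0,L_S$. We set

$$
\begin{aligned}
W_1&=\langle N_0,N_0\rangle_0+\langle N_L,N_L\rangle_1, & Z&=\langle N_0,U_0\rangle_0+\langle N_L,U_L\rangle_1,\\
W_2&=\langle U_0,U_0\rangle_0+\langle U_L,U_L\rangle_1, & Z_\perp&=2\,\mathrm{Re}\langle N_\perp,U_\perp\rangle_1,\\
W_3&=2\langle N_\perp,N_\perp\rangle_1+2\langle U_\perp,U_\perp\rangle_1, & W&=W_1+W_2+W_3 .
\end{aligned}\tag{12}
$$

The initial spin matrix $\rho=1+\mathbf P\cdot\boldsymbol\sigma$ is mapped into

$$
W_1\rho+W_2\,\sigma_3\rho\,\sigma_3-Z\rho\,\sigma_3-Z^*\sigma_3\rho+(W_3-2Z_\perp\sigma_3)(1-P_3\sigma_3), \tag{13}
$$

where we used $\sum_k\sigma_k\rho\,\sigma_k=2(1-P_3\sigma_3)$. We insert $\rho\,\sigma_3=\sigma_3+P_3+i\boldsymbol\sigma\cdot(\mathbf P\times\mathbf n)$ and take the trace with $(1+\alpha\,\hat{\mathbf p}\cdot\boldsymbol\sigma)/2$. This gives Eq. (2), with

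$$
\begin{gathered}
\Gamma'_X=\frac{G_F^2|V_{cb}|^2\sqrt{s_+s_-}\;2Qp_\ell}{384\pi^3M^3t^2}\,W_X\qquad(X=1,2,3),\\
\beta_L=-\frac{2(\mathrm{Re}Z+Z_\perp)}{W},\qquad \beta_b=-\frac{2(\mathrm{Re}Z-Z_\perp)}{W},\qquad K_N=\frac{2\,\mathrm{Im}Z}{W}.
\end{gathered}\tag{14}
$$

With the notation $y_a=|g_a|^2$ and $y_{ab}=\mathrm{Re}(g_ag_b^*)$, the three partial widths follow from

$$
\begin{aligned}
tW_1={}&s_+M_-^2F_0^2\,\big[L_0y_V+2tL_Iy_{VS}+tL_Sy_S\big]\\
&+s_-\big[L_VM_+^2F_+^2y_V+2tL_IM_+F_+H_+y_{VT}+tL_TH_+^2y_T\big],
\end{aligned}\tag{15}
$$

$$
\begin{aligned}
tW_2={}&s_-M_+^2G_0^2\,\big[L_0y_A+2tL_Iy_{AP}+tL_Sy_P\big]\\
&+s_+\big[L_VM_-^2G_+^2y_A-2tL_IM_-G_+\tilde H_+y_{AT}+tL_T\tilde H_+^2y_T\big],
\end{aligned}\tag{16}
$$

$$
\begin{aligned}
\tfrac12\,tW_3={}&s_-\big[tL_VF_\perp^2y_V+2tL_IM_+F_\perp H_\perp y_{VT}+L_TM_+^2H_\perp^2y_T\big]\\
&+s_+\big[tL_VG_\perp^2y_A-2tL_IM_-G_\perp\tilde H_\perp y_{AT}+L_TM_-^2\tilde H_\perp^2y_T\big].
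\end{aligned}\tag{17}
$$

Their sum agrees, in the heavy quark limit, with Eq. (3.6) of the first paper in ref. [6]. They are linear in the nine real bilinears

$$
\mathbf y=(y_V,\ y_A,\ y_T,\ y_{VT},\ y_{AT},\ y_{VS},\ y_S,\ y_{AP},\ y_P).
$$

For a right-handed neutrino, we replace $P_L$ with $P_R$ in the lepton currents and in the tensor quark current. Eqs. (7) are unchanged, and $g_T$ changes sign in $U_L$ and $U_\perp$. This sign can be absorbed in $y_{AT}$. Different neutrino species add incoherently, so species of equal mass enter through the sum of their vectors $\mathbf y$. As in ref. [8], we assume that each massive species couples through one chirality only.

The mesonic decays have the same structure. Axial symmetry and parity again give Eqs. (9), with the following replacements:

- the unit matrix stands for the $D$;

- $\sigma_j$ stands for the polarization vector $\epsilon_j^*$ of the $D^*$ in its rest frame, after writing $\sigma_3\sigma_k=i\varepsilon_{3kj}\sigma_j$.

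Therefore Eqs. (14)–(17) also give the three spectra

$$
\Gamma_1^{B\,\prime}=\Gamma'(D),\qquad \Gamma_2^{B\,\prime}=\Gamma'(D^*_{\rm long}),\qquad \Gamma_3^{B\,\prime}=\Gamma'(D^*_{\rm transv}),
$$

each with its own masses and form factors. The last two are separated by the $D^*\to D\pi$ decay angle. In terms of the usual mesonic form factors [11,16], with $\eta=\sqrt{s_+}/M_+$,

$$
\begin{gathered}
D:\quad F_0=f_0/\eta,\qquad F_+=\eta f_+,\qquad H_+=\eta f_T;\\
D^*:\quad F_\perp=\eta V,\quad G_0=\eta A_0,\quad G_\perp=A_1/\eta,\quad H_\perp=\eta T_1,\quad \tilde H_\perp=T_2/\eta,\\
G_+=\frac{8MM'A_{12}}{M_-\sqrt{s_+}},\qquad \tilde H_+=\frac{4MM'T_{23}}{M_+\sqrt{s_+}} .
\end{gathered}
$$

Our only hypothesis on the baryonic and mesonic form factors is the following.

**(H)** *The form factors are analytic and positive on $0\le t\le M_-^2$.*

Analyticity is a standard property, since the singularities start at the $B_c$ poles [17]. Positivity holds in the heavy quark limit and is compatible with the lattice determinations [15,18].

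## 4 Sum Rules

We first show that the three spectra, whether baryonic or mesonic, determine all nine bilinears.

**Lemma.** *Assume (H) and $m_\nu<m$. If, for some $\mathbf y\in\mathbb R^9$, each of $W_1$, $W_2$, $W_3$ vanishes on an open interval of its physical region, then $\mathbf y=0$.*

*Proof.* The right-hand sides of Eqs. (15)–(17) are analytic on $[0,M_-^2]$, so they vanish there identically. At $t=0$ they equal, respectively,

$$
-\Delta^2M_+^2M_-^2\,\Big\{(3F_0^2+F_+^2)\,y_V,\quad (3G_0^2+G_+^2)\,y_A,\quad 2(H_\perp^2+\tilde H_\perp^2)\,y_T\Big\}.
$$

Since $\Delta\neq0$, we get $y_V=y_A=y_T=0$.

Next we evaluate Eq. (17) at $t=M_-^2$, where $s_-=0$ and $L_I>0$. This gives $y_{AT}=0$. The same equation at any other physical point then gives $y_{VT}=0$.

Eqs. (15) and (16) now reduce to $2L_Iy_{VS}+L_Sy_S\equiv0$ and $2L_Iy_{AP}+L_Sy_P\equiv0$. The polynomials $L_I$ and $L_S$ have degrees 1 and 2, so these four bilinears vanish too. ∎

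Define the two thresholds

$$
\mu_*=m_B-m_{D^*}-m\simeq1.49\ {\rm GeV},\qquad \mu_\Lambda=m_{\Lambda_b}-m_{\Lambda_c}-m\simeq1.56\ {\rm GeV}.
$$

Both are smaller than $m$.

**Theorem 1.** *Assume (H), and allow finitely many neutrino species, none with mass in $[\mu_*,\mu_\Lambda)$. Let $O$ be any of the baryonic quantities $\Gamma'$, $\Gamma'K_L$, $\Gamma'K_T$, at fixed $t$ or integrated over any range. Then there are weights $\omega_X(t)$, depending only on masses and form factors, such that*

$$
O=\sum_{X=1}^3\int dt\;\omega_X(t)\,\Gamma_X^{B\,\prime}(t) \tag{18}
$$

*for all values of the couplings. If a species has its mass in $[\mu_*,\mu_\Lambda)$, the three $B$ spectra do not determine the baryonic width.*

*Proof.* Suppose first that all masses are below $\mu_*$, and let $\mu_1<\dots<\mu_n$ be their distinct values. We join the corresponding bilinears into one vector $\mathbf y\in\mathbb R^{9n}$. By Eqs. (3) and (14)–(17),

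$$
\Gamma_X^{B\,\prime}(t)=\mathbf k_X(t)\cdot\mathbf y,\qquad O=\mathbf o\cdot\mathbf y ,
$$

where $\mathbf k_X(t)$ and $\mathbf o$ are known and independent of the couplings. Consider the symmetric matrix

$$
\mathsf G=\sum_X\int dt\;\mathbf k_X\mathbf k_X^{\mathsf T}.
$$

If $\mathbf y^{\mathsf T}\mathsf G\,\mathbf y=0$, the three spectra vanish. Just above $t=(m+\mu_1)^2$, all three channels are open and only the first mass contributes. By the Lemma, its nine bilinears vanish. Repeating the argument above each successive threshold gives $\mathbf y=0$. Hence $\mathsf G$ is invertible.

Now take any trial weights $\omega_X^0(t)$, for instance zero, and set

$$
\omega_X(t)=\omega_X^0(t)+\mathbf k_X(t)^{\mathsf T}\,\mathsf G^{-1}\mathbf d,\qquad \mathbf d=\mathbf o-\sum_X\int dt\;\omega_X^0\,\mathbf k_X . \tag{19}
$$

The right-hand side of Eq. (18) becomes $(\mathbf o-\mathbf d)\cdot\mathbf y+\mathbf d^{\mathsf T}\mathsf G^{-1}\mathsf G\,\mathbf y=O$.

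A species of mass at least $\mu_\Lambda$ contributes neither to $O$ nor to the $B$ spectra at $t\le(m_B-m_{D^*})^2$. If one is present, we restrict all integrals to this range, and the argument is unchanged.

Last, take a species with mass in $[\mu_*,\mu_\Lambda)$ and only the coupling $g_P$. The $D^*$ channel is closed to it, and by Eq. (15) it does not contribute to the $D$ channel. By Eq. (16), it adds to the baryonic width a positive amount proportional to $|g_P|^2$. ∎

The weights (19) are those of the usual method of moments [19]. What makes them exist here is the Lemma. We add four consequences.

*The remainder of Eq. (1) is measurable.* Assume, as in that equation, that the light-lepton modes are standard. Choose $O=\Gamma/\Gamma_{SM}$, $\omega_1^0=a/\Gamma_{SM}(D)$ and $\omega_2^0=\omega_3^0=(1-a)/\Gamma_{SM}(D^*)$. Then $\delta=\mathbf d\cdot\mathbf y$, that is,

$$
\delta=\sum_X\int dt\;\big[\mathbf k_X(t)^{\mathsf T}\mathsf G^{-1}\mathbf d\big]\,\Gamma_X^{B\,\prime}(t). \tag{20}
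$$

For massless neutrinos, one set of weights serves for any number of species of either chirality. Moreover, the vectors $\mathbf k_X(t)$ span $\mathbb R^9$, so nine of them form a basis. By continuity, nine suitably chosen bins of the $B$ spectra are enough.

*The neutrino masses need not be known in advance.* Consider two models, both with masses below $\mu_*$, which give the same $B$ spectra. Applying the theorem to the union of their masses shows that they give the same $\Gamma'$, $K_L$ and $K_T$.

*The heavy quark limit gives closed forms.* Here the mesonic and baryonic masses coincide. With $w=(M^2+M'^2-t)/(2MM')$, all baryonic form factors equal $\zeta(w)$, and all mesonic ones equal $\xi(w)\sqrt{(w+1)/2}$ [20]. Therefore

$$
\Gamma'_X=\frac{2\zeta^2}{(w+1)\,\xi^2}\;\Gamma_X^{B\,\prime},\qquad X=1,2,3, \tag{21}
$$

for any couplings and neutrino masses. The sum of these three relations is the sum rule of refs. [6,8]. The other two combinations are, to our knowledge, new, and are independent of $\xi$ and $\zeta$:

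$$
K_T=\frac{r-\phi_L}{1+r},\qquad K_L=\frac{r+2\phi_L-1}{1+r}. \tag{22}
$$

Here $r=\Gamma'(D)/\Gamma'(D^*)$ and $\phi_L$ is the longitudinal $D^*$ fraction, both at the same $w$.

If the factor in Eq. (21) is used as a trial weight, $\mathbf d$ vanishes in the heavy quark limit, while $\mathsf G$ stays invertible. The exact weights then reduce continuously to the simple ones.

*The remaining coefficients are bounded.* The Cauchy-Schwarz inequality, applied to Eqs. (12), gives $|Z|^2\le W_1W_2$ and $|Z_\perp|\le W_3/2$. These inequalities survive integration over $t$ and summation over species. For the averages over any range of $t$, we get positivity bounds of the type reviewed in ref. [21]:

$$
\tfrac14\langle\beta_L+\beta_b\rangle^2+\langle K_N\rangle^2\le\frac{4\Gamma_1\Gamma_2}{\Gamma^2},\qquad |\langle\beta_b-\beta_L\rangle|\le\frac{2\Gamma_3}{\Gamma}. \tag{23}
$$

By Theorem 1, the right-hand sides are fixed by $B$ data. No sum rule of the type (18) exists for $\beta_L$, $\beta_b$ or $K_N$. Indeed, for $g_T=0$, a common rephasing of $g_A$ and $g_P$ changes these coefficients and leaves $\mathbf y$ invariant.

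## 5 Determination of the Couplings

We now take a single massless left-handed neutrino and assume

$$
|C_{V_R}|<|1+C_{V_L}| .
$$

This is equivalent to $\mathrm{Re}(g_Vg_A^*)>0$. The widths are understood to be measured with their absolute normalization.

**Theorem 2.** *Under these assumptions and (H), the following holds.*

*(i) The distribution (2), on any interval of $t$, determines $(g_V,g_A,g_S,g_P,g_T)$ up to a common phase, with two exceptions. In each of them there are exactly two solutions:*

*(a) $g_S/g_V=g_P/g_A$ is not real. The second solution is obtained by conjugating this common ratio.*

*(b) $K_N$ vanishes identically, although $g_T/g_V$ is not real. The second solution is the complex conjugate of the first.*

*(ii) With an unpolarized $\Lambda_b$, the function $\beta_L(t)$ and the three $B$ spectra determine $\beta_b(t)$. They leave at most four solutions for the couplings, up to a common phase.*

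*Proof.* In both cases the Lemma fixes $\mathbf y$. In case (i) we apply it to the baryonic widths (3), and in case (ii) to the $B$ spectra.

For $m_\nu=0$, Eqs. (10)–(12) give

$$
\begin{aligned}
\frac{tZ}{(t-m^2)\sqrt{s_+s_-}}={}&3M_+M_-F_0G_0\,(mg_V+tg_S)(mg_A+tg_P)^*\\
&+(2t+m^2)M_+M_-F_+G_+\,g_Vg_A^*-t(t+2m^2)H_+\tilde H_+\,y_T\\
&+3mt\,\big(M_-H_+G_+\,g_Tg_A^*-M_+F_+\tilde H_+\,g_Vg_T^*\big),
\end{aligned}\tag{24}
$$

$$
\begin{aligned}
\frac{tZ_\perp}{2(t-m^2)\sqrt{s_+s_-}}={}&t(2t+m^2)F_\perp G_\perp\,y_{VA}-(t+2m^2)M_+M_-H_\perp\tilde H_\perp\,y_T\\
&+3mt\,\big(M_+H_\perp G_\perp\,y_{AT}-M_-F_\perp\tilde H_\perp\,y_{VT}\big).
\end{aligned}\tag{25}
$$

The right-hand sides are analytic on $[0,M_-^2]$.

*Step 1: the information in $\beta_L$.* This coefficient gives $\mathrm{Re}Z+Z_\perp$. We subtract the terms fixed by $\mathbf y$. At $t=0$, what remains is $m^2M_+M_-(3F_0G_0+F_+G_+)\,y_{VA}$, which fixes $y_{VA}$. After subtracting the $y_{VA}$ terms as well, we are left with

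$$
3M_+M_-F_0G_0\,\big[mt\,(y_{VP}+y_{SA})+t^2y_{SP}\big].
$$

This fixes $y_{VP}+y_{SA}$ and $y_{SP}$. Thus $\mathrm{Re}Z$ and $Z_\perp$ are known separately, and so is $\beta_b$.

Choose the common phase so that $g_V>0$, and write

$$
g_A=|g_A|e^{-i\theta},\qquad \frac{g_S}{mg_V}=r_S+ij_S,\qquad \frac{g_P}{mg_A}=r_P+ij_P .
$$

The twelve bilinears found so far fix $g_V$, $|g_A|$, $\cos\theta>0$, $r_S$, $r_P$, $j_S^2$, $j_P^2$, $\mathrm{Re}\,g_T$ and $|g_T|$. They also fix the three combinations

$$
\begin{aligned}
&\cos\theta\;\mathrm{Re}\,g_T-\sin\theta\;\mathrm{Im}\,g_T,\\
&\cos\theta\,(r_S+r_P)-\sin\theta\,(j_S-j_P),\\
&\cos\theta\,(r_Sr_P+j_Sj_P)-\sin\theta\,(j_Sr_P-r_Sj_P),
\end{aligned}\tag{26}
$$

which are proportional to $y_{AT}$, $y_{VP}+y_{SA}$ and $y_{SP}$ respectively.

*Step 2: the case $\theta\ne0$.* Fix the sign of $\theta$. The first two lines of (26) give $\mathrm{Im}\,g_T$ and $j_S-j_P$.

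If $j_S\neq j_P$, then $j_S+j_P=(j_S^2-j_P^2)/(j_S-j_P)$, so both are known. If $j_S=j_P$, the third line gives $j_S(r_P-r_S)$. This fixes $j_S$, unless $r_S=r_P$ and $j_S\neq0$, which is case (a).

In case (a), the scalar couplings enter Eqs. (15), (16) and (24) only through $|1+t(r_S+ij_S)|^2$. Hence both signs of $j_S$ give the same distribution, for any $\theta$.

*Step 3: the case $\theta=0$.* The third line of (26) gives $j_Sj_P$. The only remaining freedom is to reverse the sign of the pair $(j_S,j_P)$, or of $\mathrm{Im}\,g_T$, or of both.

Steps 2 and 3 each leave at most four solutions, counting the two signs of $\theta$ in Step 2. This proves (ii).

*Step 4: the information in $K_N$.* This coefficient gives the imaginary part of Eq. (24). Its value at $t=0$ is a known positive multiple of $\sin\theta$. So the sign of $\theta$ is fixed, and $K_N\equiv0$ implies $\theta=0$. For $\theta\neq0$, statement (i) now follows from Step 2.

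For $\theta=0$, the imaginary part equals $3mt\,(J_S+J_T)$, with

$$
\begin{aligned}
J_S&=mM_+M_-F_0G_0\,g_Vg_A\,\big[j_S-j_P+t\,(j_Sr_P-r_Sj_P)\big],\\
J_T&=\big(M_-H_+G_+g_A+M_+F_+\tilde H_+g_V\big)\,\mathrm{Im}\,g_T .
\end{aligned}\tag{27}
$$

We examine the three sign changes of Step 3.

- Reversing $(j_S,j_P)$ alone is undetectable if and only if $J_S\equiv0$. This means either $j_S=j_P=0$, when nothing is changed, or case (a).

- Reversing a non-zero $\mathrm{Im}\,g_T$ alone is always detectable, because its coefficient in $J_T$ is positive.

- Reversing both, with $\mathrm{Im}\,g_T\neq0$, is undetectable if and only if $J_S+J_T\equiv0$. This is case (b).

In case (b) we have $J_S=-J_T\not\equiv0$, so (a) and (b) exclude each other. ∎

Case (a) is the reflection of a common root of two polynomials, an ambiguity familiar from vectorial phase retrieval [22].

## 6 Discussion

Table 1 summarizes the results. Both exceptions of Theorem 2 have a simple meaning for $C_{V_R}=0$.

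- Case (a) requires $m_bC_{S_L}+m_cC_{S_R}=0$. The scalar quark current is then the divergence of the SM current, as for a charged Goldstone boson.

- As an example of case (b), take the heavy quark limit, with $M_\pm=m_b\pm m_c$ and $C_{V_L}=C_{S_R}=0$. Eqs. (27) give $J_S+J_T=2M\zeta^2\,\mathrm{Im}(C_{S_L}+4C_T)$. This vanishes for $C_{S_L}=-4C_T$, which is the relation generated by the $S_1$ leptoquark. QCD running changes it to $C_{S_L}\simeq-8.9\,C_T$ at the $b$ mass [7], which removes the cancellation.

None of the three interactions of ref. [12] is exceptional. Each of them is therefore identified among all the interactions (4), and not merely distinguished from the other two.

For the right-handed interaction of that reference, $C_{V_R}=ix$, we have $|g_V|=|g_A|$ and $\theta=2\arctan x$. For arbitrary form factors, $K_L$ and $K_T$ then keep their SM values, while

$$
\beta_{L,b}=\beta_{L,b}^{SM}\cos\theta,\qquad K_N=-\tfrac12\big(\beta_L^{SM}+\beta_b^{SM}\big)\sin\theta .
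$$

With their value $x=0.378$ one has $\cos\theta=0.750$. This reproduces the ratio $0.482/0.643$ of the longitudinal polarizations in their table, and explains why their transverse coefficient is the same for the left- and right-handed interactions.

The spin-flip width, on the other hand, cannot be neglected. In the SM, at zero recoil and in the heavy quark limit, Eqs. (15)–(17) give

$$
K_L=-\frac{M_-^2-m^2}{3(M_-^2+m^2)}\simeq-0.19,
$$

far from the value $K_L=1$.

Theorem 2 needs the dependence on $t$, since six integrated observables cannot fix nine real parameters. This requires no lepton direction, because $t$ follows from the $\Lambda_c$ energy in the $\Lambda_b$ rest frame. For a single known Isgur-Wise function, $tW_X/[(t-m^2)\zeta^2]$ and the expressions (24), (25) divided by $\zeta^2$ are polynomials of degree at most three. In that case any four values of $t$ inside the physical region suffice.

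The point $t=0$ was used only in the proofs, and the weights (19) involve physical values of $t$ alone. The results are exact for given form factors, whose errors propagate to the weights and to the couplings. We have not evaluated the weights numerically, nor the statistical precision that an experiment could reach. The determination of the couplings may amplify errors, especially close to cases (a) and (b).

In conclusion, three $B$ spectra predict the $\Lambda_b$ rate and two spin correlations with no NP-dependent remainder. The other three coefficients supply the phases that those spectra leave undetermined, apart from the two ambiguities of Theorem 2.

**Table 1.** What each set of data determines, with the $\tau$ direction integrated over. The last two rows assume the hypotheses of Theorem 2.

| Data, as functions of $t$ | Couplings, up to a common phase | Baryonic observables predicted |
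|---|---|---|
| Three $B$ spectra | Nine bilinears for each neutrino mass below $\mu_*$ | $\Gamma'$, $K_L$, $K_T$, and the bounds (23) |
| Three $B$ spectra and $\beta_L$, with unpolarized $\Lambda_b$ | At most four solutions | Also $\beta_b$ |
| Distribution (2) alone, with polarized $\Lambda_b$ | One solution; two in cases (a) and (b) | – |
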